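\documentclass[oneside,reqno,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}

\title{Categorical entropy, (co-)t-structures and towers of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Kim's theorems that categorical entropy is computed by any bounded t-structure with finite heart, by any bounded co-t-structure with finite co-heart, and by suitable functors to complexes of vector spaces.
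For t-structures, long exact sequences suffice.
For co-t-structures, both theorems follow from one operation, the removal of a single cell from a filtration.
The entropy formulas for ST-triples follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorical dynamical systems}

Iterating an exact endofunctor $\Phi$ of a triangulated category $\D$ gives a \emph{categorical dynamical system}.
Its \emph{categorical entropy} $h_t(\Phi)$, due to Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, is the exponential growth rate of the cost of building $\Phi^N(G)$ from shifts of a split-generator $G$.
This cost is an infimum over all filtrations of all objects containing $\Phi^N(G)$ as a summand, so it is hard to evaluate.

\begin{que}
When can the cost be replaced by a count of simple objects, of indecomposable objects, or of dimensions?
\end{que}

For saturated categories one can count dimensions of morphism spaces \cite[Theorem 2.7]{DHKK}.
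Ikeda showed that one can use the mass of an algebraic stability condition \cite[Theorem 3.5]{Ike}.
Kim \cite{Kim} gave answers in terms of t-structures and co-t-structures, and the purpose of this paper is to prove them more simply.

\subsection{Main theorems}

Let $\D$ be a $\K$-linear triangulated category with a split-generator $G$, and let $\Phi:\D\to\D$ be exact.
A bounded t-structure $\fa$ with finite heart gives a weighted count $\hat\delta^\fa_t(E)$ of the composition factors of an object $E$, with growth rate $\hat h^\fa_t(\Phi)$ (Definition \ref{t-def}).
A bounded co-t-structure $\fb$ with finite co-heart gives analogous quantities $\check\delta^\fb_t(E)$ and $\check h^\fb_t(\Phi)$ (Definition \ref{c-def}).

\begin{thm}[{\cite[Theorems 1.3, 3.7 and 4.7]{Kim}}; see Theorems \ref{t-1} and \ref{c-1}]\label{main-1}
\leavevmode
\begin{enumerate}
\item Every bounded t-structure $\fa$ on $\D$ with finite heart satisfies
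\[ h_t(\Phi)=\hat h^\fa_t(\Phi)=\lim_{N\to\infty}\frac1N\log\hat\delta^\fa_t(\Phi^N(G)). \]
\item Every bounded co-t-structure $\fb$ on $\D$ with finite co-heart satisfies
\[ h_t(\Phi)=\check h^\fb_t(\Phi)=\lim_{N\to\infty}\frac1N\log\check\delta^\fb_t(\Phi^N(G)). \]
\end{enumerate}
\end{thm}

For an exact functor $\Gamma:\D\to D^b(\K)$ put $\epsilon=1$, and for an exact functor $\Gamma:\D^{\mathrm{op}}\to D^b(\K)$ put $\epsilon=-1$.
In both cases set
\[ p_\Gamma(E)=\sum_{k\in\Z}\dim H^{-k}(\Gamma(E))\,e^{\epsilon kt}. \]

\begin{thm}[{\cite[Theorems 1.4, 3.14 and 4.11]{Kim}}; see Theorems \ref{t-2} and \ref{c-2}]\label{main-2}
For every such $\Gamma$ and every $E\in\D$, we have $\limsup_{N}\frac1N\log p_\Gamma(\Phi^N(E))\le h_t(\Phi)$.
Moreover
\[ h_t(\Phi)=\lim_{N\to\infty}\frac1N\log p_\Gamma(\Phi^N(G)) \]
in each of the following situations.
\begin{enumerate}
\item There is a bounded t-structure with finite heart, and $\Gamma$ sends each simple object of the heart to $\K$.
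\item There is a bounded co-t-structure with finite co-heart, $\Gamma$ sends each indecomposable object of the co-heart to $\K$, and $\Gamma$ kills every non-invertible morphism between such objects.
\end{enumerate}
\end{thm}

In these situations we prove that $p_\Gamma$ equals $\hat\delta^\fa_t$, respectively $\check\delta^\fb_t$, on every object.

All limits are taken once, in Proposition \ref{growth}.
After that the t-structure statements need only long exact sequences, which replace the case-by-case rearrangement of filtrations in \cite[Proposition 3.11]{Kim}.
The main point is the co-t-structure case.
Lemma \ref{remove} removes one cell from a filtration by a single use of the octahedral axiom, and we apply it twice.
The first application splits a filtration of $E\oplus E'$ between $E$ and $E'$.
The second shows that a shortest filtration computes $p_\Gamma$.
This replaces the cancellation lemma \cite[Lemma 4.12]{Kim} and the iterated modification of filtrations based on it.
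The splitting also proves the inequality $\check\delta^\fb_t(E)\le\check\delta^\fb_t(E\oplus E')$, which is not apparent from the definition and is used without proof in \cite[Proposition 4.9]{Kim}.
No result of \cite{Kim} or \cite{Ike} is assumed.

Several ingredients have earlier sources.
Proposition \ref{growth} is the comparison argument of \cite{Ike,Kim} in axiomatic form, with axioms close to those of rank functions \cite{CL}, and Theorem \ref{main-1}\,(1) is essentially a case of Ikeda's theorem.
Lengths of cohomology are compared with complexity in \cite{DHKK,MM}.
The sorting in Lemma \ref{sort} is standard and also appears in \cite[Proposition 4.8]{Kim}.
Proposition \ref{split} refines the known closure of certain extension categories under summands (\cite[Proposition 2.1]{IYo}, \cite[Proposition 2.7]{IYa}) by keeping track of the cells.
Its proof adapts the exchange argument from the Krull--Schmidt theorem.
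Theorem \ref{c-2} is modelled on the fact that the ranks in a minimal free resolution are Betti numbers, and its functors are pure in the sense of \cite{Bon2}.

\subsection{Applications}

An ST-triple $(\B,\A,M)$ \cite{AMY} provides a t-structure on $\A$ and a co-t-structure on $\B$ which are dual to each other.
In Theorem \ref{app} we deduce Kim's formulas \cite[Theorems 1.5 and 5.7]{Kim} for the entropies on $\A$ and $\B$.
In particular,
\[ h_t(\Phi|_\A)=h_{-t}(\Phi|_\B^{-1}) \]
for an autoequivalence $\Phi$ preserving both.
Similar formulas for Fukaya categories satisfying a duality condition were obtained in \cite{BCJKL}.

\section{Preliminaries}

\subsection{Notation and terminology}

Fix an algebraically closed field $\K$, a real number $t$, and a $\K$-linear triangulated category $\D$ with shift $\Sigma$.
Idempotent completeness is not assumed before Section \ref{sec-app}.
We write $\Hom^k(E,F)=\Hom(E,\Sigma^kF)$ and $\log0=-\infty$.
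Objects of $D^b(\K)$ have finite-dimensional total cohomology, and $V^\vee$ denotes the dual of a vector space $V$.
A \emph{split-generator} is an object contained in no proper thick subcategory.

Write $E\in X*Y$ if there is an exact triangle $X\to E\to Y\to\Sigma X$, and extend $*$ to classes of objects.
This operation is associative \cite[Lemme 1.3.10]{BBD}.
Thus $X_1*\cdots*X_m$ consists of the objects with a filtration whose successive cones are $X_1,\dots,X_m$.
For $m=0$ it consists of the zero objects.
We use two standard facts, of which the second is the octahedral axiom:
\begin{gather}
X\oplus Y\in X*Y,\text{ and up to isomorphism it is the only member if }\Hom(Y,\Sigma X)=0;\label{sum}\\
\cone(us)\in\cone(s)*\cone(u)\text{ for composable morphisms $s$ and $u$.}\label{oct}
\end{gather}

\subsection{Categorical entropy}

\begin{dfn}[{\cite[Definitions 2.1 and 2.5]{DHKK}}]
For a split-generator $G$, an object $E$ and an exact endofunctor $\Phi$, put
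\begin{gather*}
\delta_t(G,E)=\inf\Big\{\sum_{i=1}^m e^{k_it}\ \Big|\ E\oplus E'\in\Sigma^{k_1}G*\cdots*\Sigma^{k_m}G\text{ for some }E'\Big\},\\
h_t(\Phi)=\lim_{N\to\infty}\frac1N\log\delta_t(G,\Phi^N(G)).
\end{gather*}
\end{dfn}

The number $\delta_t(G,E)$ is finite.
The limit exists in $[-\infty,\infty)$ and is independent of $G$ \cite[Lemma 2.6]{DHKK}.

\begin{dfn}
A \emph{gauge} is a function $\mu$ from isomorphism classes of objects of $\D$ to $[0,\infty)$ such that
\begin{enumerate}
\item[(G1)] $\mu(0)=0$ and $\mu(\Sigma E)=e^t\mu(E)$;
\item[(G2)] $\mu(E)\le\mu(X)+\mu(Y)$ whenever $E\in X*Y$;
\item[(G3)] $\mu(E)\le\mu(E\oplus E')$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{growth}
Let $\mu$ be a gauge, $G$ a split-generator and $\Phi$ an exact endofunctor.
\begin{enumerate}
\item For all $E$, we have $\limsup_N\frac1N\log\mu(\Phi^N(E))\le h_t(\Phi)$.
\item If $\delta_t(X,-)\le\mu$ for some split-generator $X$, then
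\[ h_t(\Phi)=\sup_{E\in\D}\limsup_{N\to\infty}\frac1N\log\mu(\Phi^N(E))=\lim_{N\to\infty}\frac1N\log\mu(\Phi^N(G)). \]
\end{enumerate}
\end{prop}

\begin{proof}
If $E\oplus E'\in\Sigma^{k_1}G*\cdots*\Sigma^{k_m}G$, the axioms give $\mu(E)\le\mu(G)\sum_ie^{k_it}$.
Hence $\mu(E)\le\mu(G)\delta_t(G,E)$.
Applying this to the gauge $\mu\circ\Phi^N$ and then to $\mu$, we get
\[ \mu(\Phi^N(E))\le\mu(\Phi^N(G))\,\delta_t(G,E)\le\mu(G)\,\delta_t(G,\Phi^N(G))\,\delta_t(G,E), \]
which proves (1).
In (2), the first of these inequalities gives
\[ \delta_t(X,\Phi^N(X))\le\mu(\Phi^N(X))\le\mu(\Phi^N(G))\,\delta_t(G,X). \]
So $h_t(\Phi)\le\liminf_N\frac1N\log\mu(\Phi^N(G))$, and (1) finishes the proof.
\end{proof}

\begin{exa}\label{poincare}
Let $H$ be a homological functor from $\D$ to an abelian category, and put $H_k(E)=H(\Sigma^{-k}E)$.
Suppose that, for each $E$, the objects $H_k(E)$ have finite length and almost all of them vanish.
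Then
\[ p_H(E)=\sum_{k\in\Z}\operatorname{length}H_k(E)\,e^{kt} \]
is a gauge.
Indeed, (G1) and (G3) are clear, and (G2) follows from the exactness of $H_k(X)\to H_k(E)\to H_k(Y)$.

For $\Gamma$ as in Theorem \ref{main-2}, take $H(E)=H^0(\Gamma(E))$ if $\epsilon=1$ and $H(E)=H^0(\Gamma(E))^\vee$ if $\epsilon=-1$.
Then $H$ is covariant and homological, and $\dim H_k(E)=\dim H^{-\epsilon k}(\Gamma(E))$.
Hence $p_H=p_\Gamma$, and the first assertion of Theorem \ref{main-2} is Proposition \ref{growth}\,(1).
\end{exa}

\subsection{Cells and towers}

Fix objects $X_1,\dots,X_n$ and put $X=\bigoplus_iX_i$.
A \emph{cell of degree $k$} is one of the objects $\Sigma^kX_i$.
A \emph{tower} of $E$ is a sequence of cells $C_1,\dots,C_m$ with $E\in C_1*\cdots*C_m$.
Its \emph{length} is $m$ and its \emph{weight} is $\sum_je^{t\deg C_j}$.

Suppose that every object has a tower.
Then $X$ is a split-generator.
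Each cell of degree $k$ is a summand of $\Sigma^kX$, and adding the complements to the filtration shows that
\begin{equation}\label{weight}
\delta_t(X,E)\le\text{the weight of any tower of }E.
\end{equation}

Call a homological functor $H$ from $\D$ to $\K$-vector spaces \emph{normalized} if it sends cells of degree $0$ to one-dimensional spaces and kills all other cells.
By induction along a tower, $\bigoplus_kH_k(E)$ is then finite-dimensional for each $E$, so the gauge $p_H$ is defined.
If $\Gamma(X_i)\cong\K$ for all $i$, the functor attached to $\Gamma$ in Example \ref{poincare} is normalized.

\section{Entropy and t-structures}

\subsection{t-structures}

Let $\fa$ be a bounded t-structure on $\D$, with heart $\mathcal H_\fa$ and cohomology functors $H^k_\fa=H^0_\fa\circ\Sigma^k$.
We need the following basic facts \cite[\S1.3]{BBD}.
The heart is abelian, its short exact sequences extend to exact triangles, and $H^0_\fa:\D\to\mathcal H_\fa$ is homological.
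For each $E$, the objects $E_k=H^{-k}_\fa(E)$ vanish for almost all $k$, and for large $l$ we have
\begin{equation}\label{t-filt}
E\in\Sigma^lE_l*\Sigma^{l-1}E_{l-1}*\cdots*\Sigma^{-l}E_{-l}.
\end{equation}

Assume that the heart is \emph{finite}: its objects have finite length, and up to isomorphism it has finitely many simple objects $S_1,\dots,S_n$.
In this section the cells are the shifts of the $S_i$, and $S=\bigoplus_iS_i$.

\subsection{Entropy via t-structures}

\begin{dfn}[{\cite{Kim}}]\label{t-def}
Put
\[ \hat\delta^\fa_t(E)=\sum_{k\in\Z}\operatorname{length}H^{-k}_\fa(E)\,e^{kt},\qquad
\hat h^\fa_t(\Phi)=\sup_{E\in\D}\limsup_{N\to\infty}\frac1N\log\hat\delta^\fa_t(\Phi^N(E)). \]
\end{dfn}

\begin{thm}\label{t-1}
The function $\hat\delta^\fa_t$ is a gauge, $S$ is a split-generator, and $\delta_t(S,-)\le\hat\delta^\fa_t$.
Consequently Theorem \ref{main-1}\,(1) holds.
\end{thm}

\begin{proof}
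The function $\hat\delta^\fa_t$ is the gauge of Example \ref{poincare} for $H=H^0_\fa$.
Refining \eqref{t-filt} by composition series of the $E_k$ gives a tower of $E$ of weight $\hat\delta^\fa_t(E)$.
Now apply \eqref{weight} and Proposition \ref{growth}\,(2).
\end{proof}

\subsection{Entropy as dimension growth via t-structures}

\begin{thm}\label{t-2}
If $H$ is normalized, then $p_H=\hat\delta^\fa_t$.
Consequently Theorem \ref{main-2}\,(1) holds.
\end{thm}

\begin{proof}
For $A\in\mathcal H_\fa$, induction on the length gives $H(\Sigma^kA)=0$ for $k\ne0$ and $\dim H(A)=\operatorname{length}A$.
By \eqref{t-filt} we have $E\in Y*E_0*Z$, where $Y$ and $Z$ have towers with cells of positive and of negative degree, respectively.
Then $H$ kills $Y$, $\Sigma Y$, $Z$ and $\Sigma^{-1}Z$, so the long exact sequences give $H(E)\cong H(E_0)$.
Applying this to $\Sigma^{-k}E$ yields $\dim H_k(E)=\operatorname{length}H^{-k}_\fa(E)$.
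The last assertion follows from Example \ref{poincare} and Theorem \ref{t-1}.
\end{proof}

\section{Entropy and co-t-structures}

\subsection{Co-t-structures}

Let $\fb=(\D_{\ge0},\D_{\le0})$ be a bounded co-t-structure on $\D$ \cite{Bon,Pau}, with co-heart $\mathcal C_\fb=\D_{\ge0}\cap\D_{\le0}$.
We use only two of its properties.
First, the orthogonality axiom gives
\begin{equation}\label{vanish}
\Hom(P,\Sigma^kQ)=0\qquad(P,Q\in\mathcal C_\fb,\ k>0).
\end{equation}
Second, every object $E$ has a \emph{co-t-filtration} \cite[Proposition 1.5.6]{Bon}, that is,
\begin{equation}\label{c-filt}
E\in\Sigma^{k_1}E_1*\cdots*\Sigma^{k_m}E_m\qquad\text{with }E_i\in\mathcal C_\fb\text{ and }k_1<\cdots<k_m.
\end{equation}

Assume that the co-heart is \emph{finite}: there are pairwise non-isomorphic objects $M_1,\dots,M_n\in\mathcal C_\fb$ with local endomorphism rings such that each $P\in\mathcal C_\fb$ is a finite direct sum of copies of them.
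By the Krull--Schmidt theorem, the number $\sigma(P)$ of these summands is well defined.
In this section the cells are the shifts of the $M_i$, and $M=\bigoplus_iM_i$.

\subsection{Entropy via co-t-structures}

\begin{dfn}[{\cite{Kim}}]\label{c-def}
The \emph{weight} of the co-t-filtration \eqref{c-filt} is $\sum_i\sigma(E_i)e^{k_it}$.
Let $\check\delta^\fb_t(E)$ be the infimum of the weights of all co-t-filtrations of $E$, and put
\[ \check h^\fb_t(\Phi)=\sup_{E\in\D}\limsup_{N\to\infty}\frac1N\log\check\delta^\fb_t(\Phi^N(E)). \]
\end{dfn}

\begin{thm}\label{c-1}
The function $\check\delta^\fb_t$ is a gauge, $M$ is a split-generator, and $\delta_t(M,-)\le\check\delta^\fb_t$.
Consequently Theorem \ref{main-1}\,(2) holds.
\end{thm}

We first pass from co-t-filtrations to arbitrary towers.

\begin{lem}\label{sort}
Every tower of $E$ gives a co-t-filtration of $E$ whose factors are the direct sums of the cells of each degree.
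Every object has a tower, and $\check\delta^\fb_t(E)$ is the infimum of the weights of all towers of $E$.
\end{lem}

\begin{proof}
If $\deg C\ge\deg C'$, then $\Hom(C',\Sigma C)=0$ by \eqref{vanish}, so $C*C'\subset C'*C$ by \eqref{sum}.
Hence any tower can be sorted by increasing degree.
By the same two facts, an iterated extension of cells of equal degree is their direct sum.
This gives the co-t-filtration, and its weight is that of the tower.
Conversely, decomposing the factors of a co-t-filtration into indecomposables gives a tower of the same weight.
\end{proof}

Consider a tower of an object $F$ with no cell of negative degree.
Let $N_1,\dots,N_r$ be its cells of degree $0$, where $r\ge0$.
Lemma \ref{sort} gives an exact triangle
\begin{equation}\label{base}
\Sigma^{-1}Y\xrightarrow{\ v\ }P\xrightarrow{\ u\ }F\longrightarrow Y,\qquad P=N_1\oplus\cdots\oplus N_r,
\end{equation}
in which $Y$ has a tower formed by the cells of positive degree.
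We call $u$ a \emph{base map} of the tower.
Here and below, cells are counted with multiplicity and may be reordered.

\begin{lem}\label{remove}
A base map $u$ has the following properties.
\begin{enumerate}
\item If a homological functor $H$ kills all cells of positive degree, then $H(u)$ is surjective.
\item If a morphism $s:N\to P$ has an invertible component $N\to N_j$, then $\cone(us)$ has a tower formed by the given cells with $N_j$ removed.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $H(Y)=0$.
In (2), the morphism $s$ is a split monomorphism with cone $P'=\bigoplus_{i\ne j}N_i$, so $\cone(us)\in P'*Y$ by \eqref{oct}.
\end{proof}

\begin{prop}\label{split}
The cells of any tower of $E\oplus E'$ can be divided into a tower of $E$ and a tower of $E'$.
\end{prop}

\begin{proof}
We use induction on the length, the case of length $0$ being trivial.
After a shift, the least degree of a cell is $0$.
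Let $u:P\to E\oplus E'$ be a base map, $\iota:N_1\to P$ the inclusion, and $\pi$ the idempotent of $E\oplus E'$ with image $E$.
By \eqref{vanish}, Lemma \ref{remove}\,(1) applies to $\Hom(N_1,-)$.
So there is $s:N_1\to P$ with
\[ us=\pi u\iota,\qquad\text{and hence}\qquad u(\iota-s)=(1-\pi)u\iota. \]
The $N_1$-components of $s$ and $\iota-s$ add up to the identity of the local ring $\End(N_1)$, so one of them is invertible.
Interchanging $E$ and $E'$ if necessary, we may assume that it is the component of $s$.

Now $us$ is a morphism $f:N_1\to E$ followed by the inclusion of $E$, so $\cone(us)\cong\cone(f)\oplus E'$.
By Lemma \ref{remove}\,(2), this object has a tower formed by the given cells with $N_1$ removed.
By induction, these cells divide into a tower of $\cone(f)$ and a tower of $E'$.
Since $E\in N_1*\cone(f)$, putting $N_1$ in front of the former gives a tower of $E$.
\end{proof}

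\begin{proof}[Proof of Theorem \ref{c-1}]
Compute $\check\delta^\fb_t$ by towers, as in Lemma \ref{sort}.
Shifting towers gives (G1), concatenating them gives (G2), and Proposition \ref{split} gives (G3).
Now apply \eqref{weight} and Proposition \ref{growth}\,(2).
\end{proof}

\subsection{Entropy as dimension growth via co-t-structures}

\begin{thm}\label{c-2}
Let $H$ be normalized, and suppose that $H(f)=0$ for every non-invertible morphism $f:M_i\to M_j$.
Then $p_H=\check\delta^\fb_t$.
Consequently Theorem \ref{main-2}\,(2) holds.
\end{thm}

\begin{proof}
The gauge $p_H$ takes the value $e^{kt}$ on cells of degree $k$, so $p_H(E)$ is at most the weight of any tower of $E$.
By Lemma \ref{sort}, it suffices to show that a shortest tower of $E$ has weight exactly $p_H(E)$.
We use induction on its length $m$, the case $m=0$ being trivial.
After a shift, the least degree of a cell is $0$.
Form the triangle \eqref{base} with $F=E$.

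We claim that $H(v)=0$.
Suppose not.
The shifted tower of $\Sigma^{-1}Y$ has no cell of negative degree, so it has a base map $u':Q\to\Sigma^{-1}Y$.
By Lemma \ref{remove}\,(1) the map $H(u')$ is surjective, and so $H(vu')\ne0$.
Thus some matrix entry $N\to N_j$ of $vu':Q\to P$ is not killed by $H$, and by hypothesis this entry is invertible.
Let $s:N\to P$ be the restriction of $vu'$ to the summand $N$.
Since $uv=0$, we have $us=0$ and $\cone(us)\cong E\oplus\Sigma N$.
By Lemma \ref{remove}\,(2), this object has a tower of length $m-1$.
Proposition \ref{split} then gives a tower of $E$ of length less than $m$, a contradiction.

By the claim, and since $H_k(P)=0$ for $k\ne0$, the long exact sequence of \eqref{base} breaks into short exact sequences $0\to H_k(P)\to H_k(E)\to H_k(Y)\to0$.
Hence $p_H(E)=r+p_H(Y)$.
The tower of $Y$ has length $m-r<m$.
It is a shortest one, because putting $N_1,\dots,N_r$ in front of any tower of $Y$ gives a tower of $E$.
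By induction it has weight $p_H(Y)$, so the tower of $E$ has weight $r+p_H(Y)=p_H(E)$.

The last assertion follows from Example \ref{poincare} and Theorem \ref{c-1}.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{ST-triples}

As in \cite[Section 5]{Kim}, assume now that $\D$ is idempotent complete and algebraic.
For $M\in\D$, let $\D_M^{\le0}$ (resp.\ $\D_M^{\ge0}$) consist of the objects $E$ with $\Hom^k(M,E)=0$ for all $k>0$ (resp.\ $k<0$).

\begin{dfn}[{\cite[Definition 4.3]{AMY}}]
Let $\A,\B\subset\D$ be thick subcategories, and let $M$ be a split-generator of $\B$ with $\Hom^k(M,M)=0$ for $k>0$.
Then $(\B,\A,M)$ is an \emph{ST-triple} if
\begin{enumerate}
\item $\dim\Hom(M,E)<\infty$ for all $E\in\D$;
\item $(\D_M^{\le0},\D_M^{\ge0})$ is a t-structure on $\D$ with $\D_M^{\ge0}\subset\A$;
\item this t-structure restricts to a bounded t-structure $\fa$ on $\A$.
\end{enumerate}
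\end{dfn}

Let $M=M_1\oplus\cdots\oplus M_n$ be basic, meaning that the $M_i$ are indecomposable and pairwise non-isomorphic.
We use the following structural facts \cite[Proposition 4.6, Corollary 4.8, Proposition 4.17 and Remark 4.18]{AMY}.
\begin{enumerate}
\item[(a)] The heart of $\fa$ is finite.
Its simple objects can be numbered $S_1,\dots,S_n$ so that $\Hom^k(M_i,S_j)$ is $\K$ for $i=j$ and $k=0$, and is zero otherwise.
Put $S=\bigoplus_iS_i$.
\item[(b)] The category $\B$ has a bounded co-t-structure with co-heart $\operatorname{add}(M)$.
This co-heart is finite because $\End(M)$ is finite-dimensional.
\item[(c)] If $E\in\D$ and $\Hom^k(E,S)=0$ for all $k>0$, then $E\in\B$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 5.7]{Kim}}]\label{app}
Let $(\B,\A,M)$ be an ST-triple with $M$ basic, and let $\Phi:\D\to\D$ be exact with $\Phi(\A)\subset\A$ and $\Phi(\B)\subset\B$.
For all split-generators $G_\A$ of $\A$ and $G_\B$ of $\B$,
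\begin{align*}
h_t(\Phi|_\A)&=\lim_{N\to\infty}\frac1N\log\sum_{k\in\Z}\dim\Hom^{-k}(M,\Phi^N(G_\A))\,e^{kt},\\
h_t(\Phi|_\B)&=\lim_{N\to\infty}\frac1N\log\sum_{k\in\Z}\dim\Hom^{-k}(\Phi^N(G_\B),S)\,e^{-kt}.
\end{align*}
If $\Phi$ is an autoequivalence, then so is $\Phi|_\B$, and
\[ h_t(\Phi|_\A)=h_{-t}(\Phi|_\B^{-1})=\lim_{N\to\infty}\frac1N\log\sum_{k\in\Z}\dim\Hom^{-k}(M,\Phi^N(S))\,e^{kt}. \]
\end{thm}

\begin{proof}
By (a), the functor $\Hom(M,-)$ on $\A$ is normalized.
Theorems \ref{t-1} and \ref{t-2} give the first formula.

By (a) again, the functor $H=\Hom(-,S)^\vee$ on $\B$ is normalized.
Let $f:M_i\to M_j$ be non-invertible.
If $i\ne j$, then $H(f)=0$, because $\Hom(M_j,S)=\Hom(M_j,S_j)$ and $\Hom(M_i,S_j)=0$.
If $i=j$, then $f$ is nilpotent and $\dim H(M_i)=1$, so again $H(f)=0$.
Since $H_k(E)=\Hom^k(E,S)^\vee$, Theorems \ref{c-1} and \ref{c-2} give the second formula.

Let $\Phi$ be an autoequivalence and let $E\in\B$.
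The object $E$ has a tower of shifts of the $M_i$, and $\Phi(S)\in\A$ has a tower of shifts of the $S_j$.
So by (a), the space $\Hom^k(\Phi^{-1}(E),S)\cong\Hom^k(E,\Phi(S))$ vanishes for large $k$.
Applying (c) to a shift gives $\Phi^{-1}(E)\in\B$, and hence $\Phi|_\B$ is an autoequivalence.
Finally, apply the first formula to $(\Phi,t)$ with $G_\A=S$, and the second to $(\Phi^{-1},-t)$ with $G_\B=M$.
The second formula needs only that the functor preserves $\B$.
The two limits agree because $\Hom^{-k}(\Phi^{-N}(M),S)\cong\Hom^{-k}(M,\Phi^N(S))$.
\end{proof}

\end{document}
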